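\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Normal Approximation for Non-Homogeneous Chains]
{A Berry--Esseen Inequality and a Lindeberg--Feller Theorem for Non-Homogeneous Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Berry--Esseen inequality, with an absolute constant, for sums of square integrable
functions of $m+1$ consecutive states of a non-homogeneous Markov chain. Dependence is measured
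only through maximal correlations, and for independent summands the inequality is the classical
one of Osipov and Feller. It extends the central limit theorem of \citet{AS} to unbounded rewards,
growing $m$, and chains whose ergodic coefficients vanish, and it supplies a rate of optimal order.
Under a negligibility assumption, the resulting condition for asymptotic normality is also necessary.
When $m=0$ we remove the logarithmic factor from the central limit theorem of \citet{Pel}, and we show
that when $m\geq 1$ a logarithm is unavoidable. As an application, we obtain the rate $n^{-1/2}$ for the
realized cost of an optimally managed inventory when demand has three moments.

\medskip
\noindent{\sc Mathematics Subject Classification (2020)}: Primary: 60F05, 60J05; Secondary: 60G42, 90B05, 90C40.

\medskip
\noindent{\sc Key Words:} non-homogeneous Markov chain, Berry--Esseen inequality, maximal correlation,
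Lindeberg condition, Markov decision problem.
\end{abstract}

\maketitle

\section{Total Rewards and Normal Approximation}\label{se:intro}

The optimal policy of a finite horizon Markov decision problem usually changes as the horizon approaches.
The controlled state is then a non-homogeneous Markov chain, and the reward for a period is a function of
a few of its consecutive states. Anyone who wants to assess the risk of the policy needs to know whether the
total reward is nearly normal, and how large the error of that approximation can be.

\citet{AS} addressed the first question by extending the central limit theorem of \citet{Dob} to rewards
that look ahead a fixed number $m$ of steps. They proved that the total reward is asymptotically normal if
\begin{equation}\label{eq:AS}
\frac{C_n}{\alpha_n\sigma_n}\longrightarrow 0,
\end{equation}
where $C_n$ bounds the one-period rewards, $\alpha_n$ is the least of Dobrushin's one-step ergodic coefficients,
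and $\sigma_n^2$ is the variance of the total. This condition excludes unbounded rewards. It also excludes
every chain with $\alpha_n=0$, such as a Gaussian autoregression, and it comes with no error bound.

Here we prove one inequality that removes all three limitations. We then show that the quantity it
identifies tends to zero exactly when the central limit theorem holds, provided that no single stretch of
time carries a visible part of the variance.

\subsection*{The Reward Process}

Fix $n\geq1$ and $m\geq0$, and let $X_1,\ldots,X_{n+m}$ be a Markov chain on a Borel space, with any initial
law and with transition kernel $K_{i,j}$ from time $i$ to time $j$. We study
\[
S=\sum_{i=1}^n Z_i,\qquad Z_i=f_i(X_i,\ldots,X_{i+m}),
\]
where the $Z_i$ are real, square integrable, and centered so that $\E Z_i=0$. We assume that $\Var S>0$, and we write
\[
\sigma^2=\Var S,\qquad b^2=\sum_{i=1}^n\E Z_i^2,\qquad
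\Delta=\sup_{x}\,|\P(S\leq\sigma x)-\Phi(x)|,
\]
where $\Phi$ is the standard normal distribution function. In limit statements everything, including $m$,
may depend on $n$, and we then add a subscript. The letters $M$ and $M'$ denote \emph{absolute} constants, whose
values need not be the same at each appearance.

\subsection*{Measuring the Memory of the Chain}

For $i\leq j$, the maximal correlation and the uniform mixing coefficient are
\begin{align*}
\rho(i,j)&=\sup\{\|\E[g(X_j)\mid X_i]\|_2:\ \E g(X_j)=0,\ \|g(X_j)\|_2\leq1\},\\
\phi(i,j)&=\sup_B\|\P(X_j\in B\mid X_i)-\P(X_j\in B)\|_\infty.
\end{align*}
With $\delta(K)=\sup_{x,y,B}|K(x,B)-K(y,B)|$, the usual one-step coefficients are
\[
\alpha=1-\max_{1\leq i<n}\delta(K_{i,i+1}),\qquad \lambda=1-\max_{1\leq i<n}\rho(i,i+1),
\]
where an empty maximum is zero. One always has $\lambda\geq1-\sqrt{1-\alpha}\geq\alpha/2$ \citep[Lemma 4.1]{SV}.
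We also use two \emph{memory lengths}, which are finite even if $\lambda=0$:
\begin{align*}
\tau&=m+\min\{r\geq1:\ \rho(i,i+r)\leq1/2\text{ for all }1\leq i\leq n-r\},\\
\tau^*&=m+\min\{r\geq1:\ \phi(i,i+r)\leq1/16\text{ for all }1\leq i\leq n-r\}.
\end{align*}
It is standard that $\rho\leq2\sqrt\phi$, that $\rho(i,l)\leq\rho(i,j)\rho(j,l)$, and that
$\phi(i,j)\leq\delta(K_{i,j})\leq(1-\alpha)^{j-i}$ for $i<j\leq n$; see \citet{Bra} and \citet{SV}. Hence
\begin{equation}\label{eq:tau}
\tau\leq m+2/\lambda\qquad\text{and}\qquad\tau\leq\tau^*\leq m+4/\alpha.
\end{equation}

A chain may forget quickly at some times and slowly at others, so we allow blocks of unequal lengths.
A partition $1=t_0<t_1<\cdots<t_N=n+1$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
t_{k-1}+m\leq t_k\quad\text{and}\quad\rho(t_{k-1}+m,t_k)\leq1/2\qquad\text{for }1<k<N.
\end{equation}
The \emph{regular partition of span} $\ell$ has blocks of length $\ell$, except that the last may be shorter.
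It is admissible for $\ell=\tau$ and for $\ell=\tau^*$.

Let $\F_i$ be the $\sigma$-field generated by $X_1,\ldots,X_i$, with $\F_0$ trivial. Given an admissible partition, put
$\G_0=\F_0$, $\G_N=\F_{n+m}$, and $\G_k=\F_{t_k+m}$ for $0<k<N$. The block sums and the block martingale differences are
\[
Y_k=\sum_{t_{k-1}\leq i<t_k}Z_i,\qquad d_k=\E[S\mid\G_k]-\E[S\mid\G_{k-1}],\qquad1\leq k\leq N.
\]
Both sequences have sum $S$, and $\sum_k\E d_k^2=\sigma^2$.

\subsection*{Main Result: A Berry--Esseen Inequality under Two Moments}

Throughout the paper,
\[
\psi(x)=\min\{x^2,|x|^3\}.
\]

\begin{theorem}[Berry--Esseen Inequality]\label{th:main}
For every admissible partition,
\begin{equation}\label{eq:main}
\Delta\leq M\sum_{k=1}^N\E\,\psi(d_k/\sigma)\leq M'\sum_{k=1}^N\E\,\psi(Y_k/\sigma).
\end{equation}
\end{theorem}

\begin{corollary}[Lyapunov Form]\label{cor:lyap}
For every $2<p\leq3$,
\begin{equation}\label{eq:lyap}
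\Delta\leq M\sum_{i=1}^n\E\min\Big\{\frac{\tau Z_i^2}{\sigma^2},\frac{\tau^2|Z_i|^3}{\sigma^3}\Big\}
\leq\frac{M\tau^{p-1}}{\sigma^p}\sum_{i=1}^n\E|Z_i|^p.
\end{equation}
\end{corollary}

The corollary is wasteful when the rewards largely cancel. The first bound in \eqref{eq:main} takes such
cancellation into account, and it leads to the next two theorems.

\begin{theorem}[Lindeberg Form]\label{th:lind}
Let $T=\tau^*$; if $m=0$ and $\lambda>0$, one may take $T=1/\lambda$ instead. For every $C>0$,
\begin{equation}\label{eq:lind}
\Delta\leq M\Big\{\frac{CT}{\sigma}+\frac{T}{\sigma^2}\sum_{i=1}^n\E[Z_i^2\1(|Z_i|>C)]\Big\}.
\end{equation}
In particular, if $|Z_i|\leq C$ for all $i$, then
\begin{equation}\label{eq:bounded}
\Delta\leq\frac{MC(m+\alpha^{-1})}{\sigma}\quad\text{for all }m,
\qquad\text{and}\qquad
\Delta\leq\frac{MC}{\lambda\sigma}\quad\text{for }m=0.
\end{equation}
\end{theorem}

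Thus, for fixed $m$, the ratio in \eqref{eq:AS} bounds the error of the normal approximation up to a constant. The two inequalities
of \eqref{eq:bounded} suggest that $\lambda$ could replace $\alpha$ for every $m$, but this is false.

\begin{theorem}[The Price of Looking Ahead]\label{th:log}
If $|Z_i|\leq C$ for all $i$, then
\begin{equation}\label{eq:log}
\Delta\leq\frac{MC\tau}{\sigma}\log\Big(e+\frac{\tau b^2}{\sigma^2}\Big).
\end{equation}
The logarithm cannot be replaced by a function of smaller order. Indeed, there is an array with $m=1$,
$|Z_{n,i}|\leq1$, $\lambda_n\geq1/128$, and $\sigma_n\asymp\log n$ for which $\liminf\Delta_n>0$.
\end{theorem}

Our last general result is the counterpart of Feller's converse to Lindeberg's theorem.

\begin{theorem}[Lindeberg--Feller Theorem]\label{th:feller}
Choose an admissible partition for each row of an array, and assume that
\begin{equation}\label{eq:negl}
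\max_k\E d_{n,k}^2=o(\sigma_n^2).
\end{equation}
Then $S_n/\sigma_n\Longrightarrow N(0,1)$ if and only if
\begin{equation}\label{eq:LF}
\sigma_n^{-2}\sum_k\E[d_{n,k}^2\1(|d_{n,k}|>\eps\sigma_n)]\longrightarrow0\qquad\text{for every }\eps>0.
\end{equation}
For regular partitions of span $\tau_n$, condition \eqref{eq:negl} holds if $\tau_n\max_i\|Z_{n,i}\|_2=o(\sigma_n)$.
\end{theorem}

\subsection*{Plan of the Paper}

Section \ref{se:earlier} relates these results to the literature. Sections \ref{se:contr} and \ref{se:mart}
contain the preliminary estimates, Section \ref{se:cf} contains the main argument, and Section \ref{se:complete}
finishes the proof of Theorem \ref{th:main}. The bounds \eqref{eq:lind} and \eqref{eq:log} are proved in
Section \ref{se:trunc}, and Theorem \ref{th:feller} in Section \ref{se:converse}. Section \ref{se:cycle} gives the
example announced in Theorem \ref{th:log}, and Section \ref{se:inv} treats the inventory problem.

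\section{On $\alpha$ vs $\lambda$ and the Earlier Limit Theorems}\label{se:earlier}

The closest predecessor that uses maximal correlation is the following result, which is Theorem 1 of \citet{Pel}
together with its integral form.

\begin{theorem}[\citealp{Pel}]
Let $m=0$ and $h_n=\lambda_n/(1+|\log\lambda_n|)$. If for every $\eps>0$
\[
\frac{1}{\lambda_n\sigma_n^2}\sum_{i=1}^n\E[Z_{n,i}^2\1(|Z_{n,i}|>\eps h_n\sigma_n)]\longrightarrow0,
\]
then $S_n/\sigma_n\Longrightarrow N(0,1)$. This applies if $|Z_{n,i}|\leq C_n=o(h_n\sigma_n)$.
\end{theorem}

\subsection*{Comparing the Hypotheses}

Taking $C=\eps\lambda_n\sigma_n$ in \eqref{eq:lind} shows that $h_n$ can be replaced by $\lambda_n$.
\citet[Theorem 3]{Lif} had a condition without a logarithm, but he required the individual variances to be bounded
above and below, and he used $n\lambda_n$ in the place of $\sigma_n^2$. His theorem follows from \eqref{eq:lind} and
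Peligrad's inequality $\sigma^2\geq\lambda b^2/2$.

\citet[Theorem 1]{VN} consider $m=0$ and ergodic coefficients that are at least $\alpha_n'$ on a set of times of uniformly positive density.
They obtain asymptotic normality when $C_n^2=o(\alpha_n(\alpha_n')^2b_n^2)$. In that situation $\tau_n^*=O(1/\alpha_n')$ and
$\sigma_n^2\geq\alpha_nb_n^2/4$, so this theorem also follows from \eqref{eq:lind}.

\citet{Utev} proved that Lindeberg's condition suffices for arrays that are uniformly $\rho$-mixing at a logarithmic rate
and that have $b_n=O(\sigma_n)$. The sufficiency half of Theorem \ref{th:feller} could also be obtained by applying
his result to the $d_{n,k}$. What is added here is the error bound and the necessity.

\subsection*{Comparing the Rates}

For independent variables and $m=0$ we have $\tau=1$, and the first inequality of \eqref{eq:lyap} is due to \citet{Osi} and \citet{Fel68}.
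For bounded summands and $m=0$, the rate $C/(\alpha\sigma)$ goes back to \citet{Sta}, whose work is based on the ergodic coefficient.
\citet{DH} proved the rate $O(1/\sigma_n)$ for uniformly bounded rewards with $m=1$ on a uniformly elliptic chain.
\citet{HW} replaced ellipticity by exponential $\phi$-mixing for uniformly bounded rewards with $m=0$.
These bounds on $\Delta$ are all cases of Theorem \ref{th:lind}. Theorem \ref{th:log} shows that the rate $O(1/\sigma_n)$
does not hold uniformly when $\phi$-mixing is weakened to $\rho$-mixing.

Those papers also contain refinements that we do not consider, such as Edgeworth expansions and weighted or Wasserstein bounds.
In another direction, \citet{Haf} obtains Berry--Esseen theorems for sufficiently regular functions of the whole path of a mixing chain.
For \emph{stationary} chains with an $L^2$ spectral gap, the rate $n^{-1/2}$ under three moments is known from \citet{HP} and \citet{FHL}.
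We know of no earlier inequality of the form \eqref{eq:main} or \eqref{eq:lyap} for non-homogeneous chains.

The dependence on the memory length is of the right order. Let the $X_i$ be independent fair signs, let $n=q(m+1)$, and let $Z_i=X_j$
where $j$ is the multiple of $m+1$ in $[i,i+m]$. Then $\tau=\tau^*=m+1$, and $S/\tau$ is a sum of $q$ independent signs.
Hence $\Delta$ is of order $q^{-1/2}=\tau/\sigma=\tau^2n/\sigma^3$, which matches \eqref{eq:bounded} and the case $p=3$ of \eqref{eq:lyap}.

\subsection*{Sources of the Method}

The passage to a martingale is due to \citet{Gor}, and we use it as do \citet{SV}, \citet{Pel}, and \citet{AS}.
Interpolation of the $L^2$ contraction is standard. The use of positivity to control a Fourier kernel that is not close in norm to the Markov kernel
is borrowed from the stationary theory of \citet{HP}. That theory goes on to follow a perturbed eigenvalue. In its place we use a weighted backward recursion
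(Proposition \ref{pr:cf}), which needs neither stationarity nor a uniform bound on the moments of the blocks.

\section{On Contractions and Interpolation}\label{se:contr}

Fix an admissible partition. For $0\leq k<N$, let $\T_k$ be the $\sigma$-field generated by $\{X_i:i\geq t_k\}$.
If $k\geq1$ and $U$ is $\T_k$-measurable, then $\E[U\mid\G_k]$ is a function of $X_{t_k},\ldots,X_{t_k+m}$ by the Markov property. Since $\G_0$ is trivial, we have for all $0\leq k<N$ that
\begin{equation}\label{eq:markov}
\E[U\mid\G_k]\text{ is $\T_k$-measurable whenever $U$ is.}
\end{equation}

\begin{lemma}[Contraction]\label{lm:contr}
Suppose that $\rho(t_{j-1}+m,t_j)\leq\theta$ for $1<j<N$. If $0\leq k\leq l<N$ and $U$ is complex and $\T_l$-measurable, then
\begin{align}
\|\E[U\mid\G_k]-\E U\|_2&\leq\theta^{\,l-k}\|U\|_2,\label{eq:c2}\\
\|\E[U\mid\G_k]-\E U\|_p&\leq2\,\theta^{2(l-k)/3}\|U\|_p\qquad\text{for }p\in\{3/2,3\}.\label{eq:cp}
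\end{align}
If $\phi(t_{j-1}+m,t_j)\leq1/16$ for $1<j<N$, and if $U$ is also real and centered, then
\begin{equation}\label{eq:cinf}
\|\E[U\mid\G_k]\|_\infty\leq8^{-(l-k)}\|U\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
The left sides vanish for $k=0$, so let $k\geq1$. Suppose that $1<j<N$ and that $V$ is centered and $\T_j$-measurable.
Then $\E[V\mid\F_{t_j}]=g(X_{t_j})$ for some $g$, and $t_{j-1}+m\leq t_j$ gives
\[
\E[V\mid\G_{j-1}]=\E[g(X_{t_j})\mid X_{t_{j-1}+m}].
\]
This variable is centered and $\T_{j-1}$-measurable, and its $L^2$ norm is at most $\theta\|V\|_2$.
For real $V$, integration over the level sets of $g$ shows that its $L^\infty$ norm is at most $2\phi(t_{j-1}+m,t_j)\|V\|_\infty$.
Iteration from $j=l$ down to $j=k+1$ proves \eqref{eq:c2} and \eqref{eq:cinf}.
The map $U\mapsto\E[U\mid\G_k]-\E U$ has norm at most $2$ on $L^1(\T_l)$ and on $L^\infty(\T_l)$, so \eqref{eq:cp} follows from \eqref{eq:c2}
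by the Riesz--Thorin theorem.
\end{proof}

We also need some properties of $\psi$. It is even and increasing on $[0,\infty)$, and
\begin{equation}\label{eq:psi}
\psi(tx)\leq\max\{t^2,|t|^3\}\psi(x),\qquad\psi(x_1+\cdots+x_r)\leq r^3\sum_{j=1}^r\psi(x_j).
\end{equation}
The second inequality follows from the first because $|\sum_jx_j|\leq r\max_j|x_j|$. In particular,
\begin{equation}\label{eq:split}
\psi(x+y)\leq8(|x|^3+y^2).
\end{equation}

\section{Comparing the Martingale with the Block Sums}\label{se:mart}

Write $\partial_kU=\E[U\mid\G_k]-\E[U\mid\G_{k-1}]$, and let $u_k=\sum_{j>k}\E[Y_j\mid\G_k]$ be the value to go after block $k$, so that $u_0=u_N=0$.
The sum $Y_j$ is measurable for both $\T_{j-1}$ and $\G_j$. Consequently
\begin{equation}\label{eq:dk}
d_k=\sum_{j\geq k}\partial_kY_j=Y_k+u_k-u_{k-1},
\end{equation}
and by \eqref{eq:markov} the difference $d_k$ is $\T_{k-1}$-measurable.

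\begin{lemma}[Block Comparison]\label{lm:block}
Let $\beta=2^{-2/3}$ and $p\in\{2,3\}$. If each $U_j$, $1\leq j\leq N$, is measurable for both $\T_{j-1}$ and $\G_j$, then
\begin{equation}\label{eq:term}
\|\partial_kU_j\|_p\leq6\beta^{j-k}\|U_j\|_p\qquad\text{for }j\geq k,
\end{equation}
and for every integer $J\geq0$,
\begin{equation}\label{eq:block}
\sum_k\E\Big|\sum_{j\geq k+J}\partial_kU_j\Big|^p\leq M\beta^{pJ}\sum_j\E|U_j|^p.
\end{equation}
\end{lemma}

\begin{proof}
For $j=k$ we have $\|\partial_kU_k\|_p\leq2\|U_k\|_p$. For $j>k$, Lemma \ref{lm:contr} with $l=j-1$ and $\theta=1/2$ gives the factor
$2\beta^{j-1-k}+2\beta^{j-k}\leq6\beta^{j-k}$. To get \eqref{eq:block}, group the terms by the value of $r=j-k$ and apply Minkowski's inequality in $\ell^p(L^p)$.
This bounds the $p$th root of the left side by $6\sum_{r\geq J}\beta^r(\sum_j\E|U_j|^p)^{1/p}$.
\end{proof}

\section{Characteristic Function Estimates}\label{se:cf}

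Call an admissible partition \emph{strong} if \eqref{eq:adm} holds with $2^{-12}$ in place of $1/2$.
This section is devoted to the following estimate, in which $t$ is unrestricted.

\begin{proposition}[Relative Error Bound]\label{pr:cf}
For a strong partition and any real $t$,
\[
\big|e^{t^2\sigma^2/2}\,\E e^{\ii tS}-1\big|\leq\exp\Big(M\sum_{k=1}^N\E\psi(td_k)\Big)-1.
\]
\end{proposition}

\subsection*{Bounds for a Single Block}

\begin{lemma}[Taylor Bounds]\label{lm:taylor}
Let $\zeta$ be real, centered, and square integrable. Put $v=\E\zeta^2/2$ and $\eps=(\E\psi(\zeta))^{1/3}$. Then
\begin{gather}
\|e^{\ii\zeta}-1\|_3\leq2\eps,\qquad\|e^{\ii\zeta}-1-\ii\zeta\|_{3/2}\leq\tfrac52\eps^2,\qquad
|\E e^{\ii\zeta}-e^{-v}|\leq2\eps^3,\label{eq:taylor}\\
v\leq1+\eps^3,\qquad\tfrac12\leq e^{-v}+4\eps^3.\label{eq:v}
\end{gather}
\end{lemma}

\begin{proof}
For real $x$ we have
\begin{align*}
|e^{\ii x}-1|^3&\leq\min\{8,|x|^3\}\leq8\psi(x),\\
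|e^{\ii x}-1-\ii x|^{3/2}&\leq\min\{2|x|,x^2\}^{3/2}\leq3\psi(x),\\
|e^{\ii x}-1-\ii x+x^2/2|&\leq\psi(x).
\end{align*}
The first two lines give the first two bounds in \eqref{eq:taylor}, and the third gives $|\E e^{\ii\zeta}-1+v|\leq\eps^3$.
H\"older's inequality on $\{|\zeta|\leq1\}$ shows that $2v\leq\eps^2+\eps^3$, so $v\leq\max\{\eps^2,\eps^3\}$.
It follows that $|e^{-v}-1+v|\leq\min\{v,v^2\}\leq\eps^3$ and that $v\leq1+\eps^3$.
Finally, if $\eps\leq1/2$ then $e^{-v}\geq3/4$, and otherwise $4\eps^3\geq1/2$.
\end{proof}

Multiplication by $e^{\ii\zeta}$ need not be close to the identity in operator norm, however small $\eps$ may be.
The next lemma shows that it nevertheless preserves the contraction of centered variables.

\begin{lemma}[Twisted Contraction]\label{lm:twist}
Consider a strong partition and $1\leq k<N$. Let $U$ be bounded, complex, centered, and $\T_k$-measurable, and let $\zeta$ and $\eps$ be as in Lemma \ref{lm:taylor}.
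Then $V=\E[e^{\ii\zeta}U\mid\G_{k-1}]$ satisfies
\[
\|V-\E V\|_{3/2}\leq(\tfrac14+M\eps^3)\|U\|_{3/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\|U\|_{3/2}=1$. Put $A=2^{12}$ and $R=|U|\1(|U|>A)$, so that $\E R\leq A^{-1/2}=2^{-6}$.
Both $U$ and $R$ are $\T_k$-measurable, so \eqref{eq:cp} with $\theta=2^{-12}$ gives
\[
\|\E[U\mid\G_{k-1}]\|_{3/2}\leq2^{-7},\qquad\|\E[R\mid\G_{k-1}]\|_{3/2}\leq2^{-6}+2^{-7}.
\]
Pointwise we have $|(e^{\ii\zeta}-1)U|\leq A|e^{\ii\zeta}-1|+2R$. With \eqref{eq:taylor} this yields
\[
\|V\|_{3/2}\leq2^{-7}+2A\eps+2(2^{-6}+2^{-7})\leq\tfrac1{16}+2A\eps.
\]
Centering at most doubles the norm, and $4A\eps\leq\frac18+64(4A\eps)^3$.
\end{proof}

\subsection*{A Weighted Backward Recursion}

\begin{proof}[Proof of Proposition \ref{pr:cf}]
Put $\zeta_k=td_k$, $v_k=\E\zeta_k^2/2$, and $\eps_k=(\E\psi(\zeta_k))^{1/3}$. For $0\leq k\leq N$ write
\[
\E\Big[\exp\Big(\ii\sum_{j>k}\zeta_j\Big)\,\Big|\,\G_k\Big]=a_k+H_k,\qquad h_k=\|H_k\|_{3/2},
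\]
where $a_k$ is a constant and $\E H_k=0$. Thus $a_N=1$, $H_N=0$, and $a_0=\E e^{\ii tS}$.
For $k<N$ the variable $H_k$ is $\T_k$-measurable by \eqref{eq:markov}, since every $d_j$ with $j>k$ is. The tower property gives
\begin{equation}\label{eq:tower}
a_{k-1}+H_{k-1}=a_k\E[e^{\ii\zeta_k}\mid\G_{k-1}]+\E[e^{\ii\zeta_k}H_k\mid\G_{k-1}].
\end{equation}

Taking expectations, we get $a_{k-1}=a_k\E e^{\ii\zeta_k}+\E[(e^{\ii\zeta_k}-1)H_k]$. By \eqref{eq:taylor} and H\"older's inequality with exponents $3$ and $3/2$,
\begin{equation}\label{eq:ra}
|a_{k-1}-e^{-v_k}a_k|\leq2\eps_k^3|a_k|+2\eps_kh_k.
\end{equation}
Next we center both sides of \eqref{eq:tower}. Since $\E[\zeta_k\mid\G_{k-1}]=0$, the variables $\E[e^{\ii\zeta_k}\mid\G_{k-1}]$ and
$\E[e^{\ii\zeta_k}-1-\ii\zeta_k\mid\G_{k-1}]$ differ by a constant. Hence \eqref{eq:taylor} and Lemma \ref{lm:twist} give
\begin{equation}\label{eq:rh}
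h_{k-1}\leq5\eps_k^2|a_k|+(\tfrac14+M\eps_k^3)h_k.
\end{equation}
This also holds for $k=N$, because $H_N=0$.

We combine the two recursions with the help of weights that run forward in time. Let
\[
w_0=0,\qquad w_k=\eps_k+\tfrac12w_{k-1},\qquad\gamma_k=\exp\Big(-\sum_{j>k}v_j\Big),
\]
and set
\[
P_k=\gamma_k+|a_k-\gamma_k|,\qquad Q_k=P_k+4w_kh_k.
\]
We have $|a_k|\leq P_k$ and $\gamma_{k-1}=e^{-v_k}\gamma_k$, so \eqref{eq:ra} implies
$P_{k-1}\leq(e^{-v_k}+2\eps_k^3)P_k+2\eps_kh_k$. Adding $4w_{k-1}$ times \eqref{eq:rh}, we find
\[
Q_{k-1}\leq(e^{-v_k}+2\eps_k^3+20w_{k-1}\eps_k^2)P_k+(2\eps_k+w_{k-1}+Mw_{k-1}\eps_k^3)h_k.
\]
The weights satisfy $2\eps_k+w_{k-1}=2w_k$, and so also $\eps_k\leq w_k$ and $w_{k-1}\leq2w_k$. Therefore
\[
Q_{k-1}\leq(e^{-v_k}+42w_k^3)P_k+(\tfrac12+Mw_k^3)\,4w_kh_k\leq(e^{-v_k}+M'w_k^3)Q_k,
\]
where the last step uses the second bound in \eqref{eq:v}. The first bound in \eqref{eq:v} gives
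\[
1+M'w_k^3e^{v_k}\leq e^{w_k^3}(1+eM'w_k^3)\leq e^{Mw_k^3},
\]
and we conclude that $Q_{k-1}\leq\exp(-v_k+Mw_k^3)Q_k$. Since $Q_N=1$, iteration yields
\[
\gamma_0+|a_0-\gamma_0|=Q_0\leq\gamma_0\exp\Big(M\sum_kw_k^3\Big).
\]
Finally, $\gamma_0=e^{-t^2\sigma^2/2}$, and Minkowski's inequality applied to $w_k=\sum_{j\leq k}2^{j-k}\eps_j$ gives $\sum_kw_k^3\leq8\sum_k\eps_k^3$.
\end{proof}

\section{Completing the Proofs of Theorem \ref{th:main} and Corollary \ref{cor:lyap}}\label{se:complete}

We normalize so that $\sigma=1$, and we put $\Lambda=\sum_k\E\psi(d_k)$. Merge the blocks in consecutive groups of twelve, allowing the last group to be smaller.
The new partition is strong because $\rho$ is submultiplicative and at most one. Each new martingale difference is a sum of at most twelve old ones,
so by \eqref{eq:psi} the value of $\Lambda$ grows by a factor of at most $12^3$. For the first inequality of \eqref{eq:main} we may therefore assume that the partition is strong.

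Let $M_0$ be the constant in Proposition \ref{pr:cf}. Since $\Delta\leq1$, we may also assume that $t^*=1/(4M_0\Lambda)$ is at least one.
For $|t|\leq t^*$, \eqref{eq:psi} gives
\[
M_0\sum_k\E\psi(td_k)\leq M_0\Lambda\max\{t^2,|t|^3\}\leq t^2/4.
\]
Proposition \ref{pr:cf} and the inequality $e^x-1\leq xe^x$ then show that
\[
|\E e^{\ii tS}-e^{-t^2/2}|\leq M_0\Lambda(t^2+|t|^3)e^{-t^2/4}\qquad\text{for }|t|\leq t^*.
\]
Esseen's smoothing inequality \citep[Section XVI.3]{Fel71} states that
\[
\Delta\leq\frac1\pi\int_{-t^*}^{t^*}\frac{|\E e^{\ii tS}-e^{-t^2/2}|}{|t|}\,dt+\frac{24}{\pi\sqrt{2\pi}\,t^*},
\]
and so $\Delta\leq M\Lambda$.

For the second inequality of \eqref{eq:main}, return to the original partition. Put $U_j=Y_j\1(|Y_j|\leq1)$ and $\bar U_j=Y_j-U_j$.
By \eqref{eq:dk}, \eqref{eq:split}, and Lemma \ref{lm:block} with $J=0$,
\begin{align*}
\sum_k\E\psi(d_k)&\leq8\sum_k\E\Big|\sum_{j\geq k}\partial_kU_j\Big|^3+8\sum_k\E\Big|\sum_{j\geq k}\partial_k\bar U_j\Big|^2\\
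&\leq M\sum_j\big(\E|U_j|^3+\E\bar U_j^2\big)=M\sum_j\E\psi(Y_j).
\end{align*}
This proves Theorem \ref{th:main}.

For the corollary, take the regular partition of span $\tau$. The function $|x|^3/(1+|x|)$ is convex and lies between $\psi/2$ and $\psi$.
If block $k$ has length $\ell\leq\tau$, then Jensen's inequality gives
\[
\psi(Y_k)\leq\frac2\ell\sum_{t_{k-1}\leq i<t_k}\psi(\ell Z_i)\leq2\sum_{t_{k-1}\leq i<t_k}\min\{\tau Z_i^2,\tau^2|Z_i|^3\}.
\]
This proves the first inequality of \eqref{eq:lyap}, and the second follows from $\psi(x)\leq|x|^p$. \qed

\section{Truncation and Third Moment Bounds}\label{se:trunc}

\subsection*{Proof of Theorem \ref{th:lind}}

Again take $\sigma=1$. Let $Z_i'$ be $Z_i\1(|Z_i|\leq C)$ minus its mean, and let $Z_i''=Z_i-Z_i'$.
We use the same primes for the sums, martingale differences, and values to go that are formed from these rewards.
Put $R=T\sum_i\E[Z_i^2\1(|Z_i|>C)]$. We may assume that $R\leq1$.

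Consider any admissible partition whose blocks have length at most $2T$. Then $|Y_k'|\leq4CT$, and Lemma \ref{lm:block} with the Cauchy--Schwarz inequality gives
\[
\Var S''=\sum_k\E(d_k'')^2\leq M\sum_k\E(Y_k'')^2\leq M'R.
\]
In particular $\Var S'\leq2+2\Var S''\leq M$. By Theorem \ref{th:main} and \eqref{eq:split}, we have $\Delta\leq M\sum_k\E|d_k'|^3+MR$.
It is therefore enough to find one such partition for which
\begin{equation}\label{eq:goal}
\sum_k\E|d_k'|^3\leq MCT\Var S'.
\end{equation}

\emph{The case $T=\tau^*$.} Use the regular partition of span $\tau^*$. By \eqref{eq:cinf},
$\|u_k'\|_\infty\leq4CT\sum_{r\geq0}8^{-r}$. Then \eqref{eq:dk} gives $\|d_k'\|_\infty\leq MCT$, and \eqref{eq:goal} follows from $\sum_k\E(d_k')^2=\Var S'$.

\emph{The case $m=0$ and $T=1/\lambda$.} Now the values to go need not be bounded by $MCT$, and we place the cuts where they are small on average.
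Let $V_i=\sum_{j\geq i}\E[Z_j'\mid X_i]$. The martingale $\E[S'\mid\F_i]$ has differences $V_i-\E[V_i\mid\F_{i-1}]$, so, as in \citet[Section 4]{Pel},
\[
\Var S'=\sum_{i=1}^n\big(\|V_i\|_2^2-\|\E[V_i\mid\F_{i-1}]\|_2^2\big)\geq\big(1-(1-\lambda)^2\big)\sum_{i=1}^n\E V_i^2\geq\lambda\sum_{i=1}^n\E V_i^2.
\]
Put $\ell=\lceil1/\lambda\rceil\leq2T$. On some residue class modulo $\ell$, the sum of the $\E V_i^2$ is at most $\Var S'/(\lambda\ell)\leq\Var S'$.
Let $t_1,\ldots,t_{N-1}$ be the members of that class in $\{2,\ldots,n\}$. All blocks have length at most $\ell$, and the partition is admissible because $(1-\lambda)^\ell\leq1/e$.

For this partition $u_k'=V_{t_k}$ when $0<k<N$, so $\sum_k\E(u_k')^2\leq\Var S'$. From $Y_k'=d_k'-u_k'+u_{k-1}'$ we get $\sum_k\E(Y_k')^2\leq9\Var S'$.
Lemma \ref{lm:block} now gives
\[
\sum_k\E|d_k'|^3\leq M\sum_k\E|Y_k'|^3\leq36MCT\Var S',
\]
which is \eqref{eq:goal}. This proves \eqref{eq:lind}, and \eqref{eq:bounded} follows by \eqref{eq:tau}. \qed

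\subsection*{Proof of the Upper Bound in Theorem \ref{th:log}}

Use the regular partition of span $\tau$, so that $|Y_k|\leq C\tau$ and $\sum_k\E Y_k^2\leq\tau b^2$.
For an integer $J\geq1$ put $R_k=\sum_{j\geq k+J}\partial_kY_j$. By \eqref{eq:dk} we have $|d_k-R_k|\leq2JC\tau$.
Thus either $|d_k|\leq4JC\tau$ or $|d_k|\leq2|R_k|$, and in both cases
\[
|d_k|^3\leq4JC\tau\,d_k^2+8|R_k|^3.
\]
Since $\beta^3=1/4$, Lemma \ref{lm:block} gives
\[
\sum_k\E|d_k|^3\leq4JC\tau\sigma^2+M4^{-J}C\tau^2b^2.
\]
The choice $J=\lceil\log(e+\tau b^2/\sigma^2)\rceil$ makes $4^{-J}\tau b^2\leq\sigma^2$, and \eqref{eq:log} follows from Theorem \ref{th:main}. \qed

\section{Necessity of the Lindeberg Condition}\label{se:converse}

The proof of Theorem \ref{th:feller} uses one more interpolation bound, which holds for any filtration.

\begin{lemma}\label{lm:incr}
For every real square integrable $U$ one has $\sum_k\E\psi(\partial_kU)\leq16\,\E\psi(U)$.
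\end{lemma}

\begin{proof}
The map $U\mapsto(\partial_kU)_k$ has norm at most $1$ from $L^2$ to $\ell^2(L^2)$ and at most $2$ from $L^\infty$ to $\ell^\infty(L^\infty)$.
By the Riesz--Thorin theorem, $\sum_k\E|\partial_kU|^3\leq2\E|U|^3$. Apply this bound to $U\1(|U|\leq1)$ and the $L^2$ bound to $U\1(|U|>1)$, and use \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:feller}]
We take $\sigma_n=1$ and drop the subscript $n$. By \eqref{eq:dk} and \eqref{eq:term}, $\max_k\|d_k\|_2\leq M\max_k\|Y_k\|_2$, which proves the last assertion of the theorem.
For $0<\eps\leq1$ we have
\[
\eps x^2\1(|x|>\eps)\leq\psi(x)\leq\eps x^2+x^2\1(|x|>\eps).
\]
Since $\sum_k\E d_k^2=1$, condition \eqref{eq:LF} is equivalent to $\sum_k\E\psi(d_k)\to0$. Its sufficiency thus follows from Theorem \ref{th:main}.

Now suppose that $S\Longrightarrow N(0,1)$, and put $\eta=\max_k\E d_k^2$, which tends to zero. Fix an integer $q\geq1$.
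For large $n$ we can choose $0=k_0<k_1<\cdots<k_q=N$ so that
\[
B_j=\sum_{k_{j-1}<k\leq k_j}d_k\qquad\text{satisfies}\qquad|\E B_j^2-1/q|\leq\eta,\qquad1\leq j\leq q.
\]
Each $B_j$ has at least $1/(q\eta)-1$ terms, which eventually exceeds $r=\lfloor\eta^{-1/2}\rfloor$. Let $B_j'$ be $B_j$ without its first $r$ terms, so that $\E(B_j-B_j')^2\leq r\eta\to0$.

The sum $B_1'+\cdots+B_{j-1}'$ is $\G_{k_{j-1}}$-measurable, and $B_j'$ is $\T_{k_{j-1}+r}$-measurable. Repeated use of \eqref{eq:c2} gives
\[
\Big|\E e^{\ii t(B_1'+\cdots+B_q')}-\prod_{j=1}^q\E e^{\ii tB_j'}\Big|\leq q2^{-r}\longrightarrow0,
\]
and it follows that $\prod_j\E e^{\ii tB_j}\to e^{-t^2/2}$ for all $t$.

The laws of the $B_j$ are tight. Consider a subsequence along which they converge to $\mu_1,\ldots,\mu_q$. Each $\mu_j$ has mean zero and variance at most $1/q$,
and their convolution is standard normal. By Cram\'er's theorem, every convolution factor of a normal law is normal \citep[Section XV.8]{Fel71}.
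The variances add to one, so each $\mu_j$ is $N(0,1/q)$.

Thus $B_j\Longrightarrow N(0,1/q)$ along the full sequence. The second moments also converge, so the variables $B_j^2$ are uniformly integrable.
Hence $\E\psi(B_j)\to\E\psi(\xi/\sqrt q)\leq2q^{-3/2}$, where $\xi$ is standard normal. Since $\partial_kB_j=d_k$ for $k_{j-1}<k\leq k_j$, Lemma \ref{lm:incr} gives
\[
\limsup_{n\to\infty}\sum_k\E\psi(d_k)\leq16\sum_{j=1}^q\lim_{n\to\infty}\E\psi(B_j)\leq32q^{-1/2}.
\]
We finish by letting $q\to\infty$.
\end{proof}

\section{A Walk on a Cycle: Why the Logarithm Is Needed}\label{se:cycle}

To complete Theorem \ref{th:log}, we use a walk that spends most of its time near one point of a cycle. Its steps nearly cancel, except on the rare occasions when it makes a full turn.

Let $L\geq25$, and take the states $0,1,\ldots,L-1$ with addition modulo $L$. Put
\[
\pi(x)=2^{-x}/z,\qquad c_x=\tfrac14\min\{\pi(x),\pi(x+1)\},\qquad R=\sum_{x=0}^{L-1}1/c_x,
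\]
where $z\in(1,2)$ makes $\pi$ a probability. The chain moves from $x$ to $x+1$ with probability $c_x/\pi(x)$, moves to $x-1$ with probability $c_{x-1}/\pi(x)$, and otherwise stays at $x$.
It is reversible with respect to $\pi$, and we start it from $\pi$. The reward $Z_i\in\{-1,0,1\}$ is the signed step from $X_i$ to $X_{i+1}$. Thus $m=1$, and $\E Z_i=0$ by reversibility.

\begin{proposition}\label{pr:cycle}
For all $L\geq25$ and $n\geq2^L$ one has $\lambda\geq1/128$,
\[
\sigma\asymp L\sqrt{n2^{-L}},\qquad\text{and}\qquad\Delta\geq\frac{L}{160\,\sigma},
\]
where the implied constants are absolute.
\end{proposition}

\begin{proof}
The holding probabilities are at least $1/2$, so the transition matrix $K$ has non-negative eigenvalues, and $\lambda$ is its spectral gap.
Cheeger's inequality \citep[Chapter 13]{LP} states that the gap is at least $\kappa^2/2$, where $\kappa$ is the minimum of $\P(X_1\in A,X_2\notin A)/\pi(A)$ over $0<\pi(A)\leq1/2$.
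Such a set $A$ omits $0$. If $x$ is its least element, then
\[
\P(X_1\in A,X_2\notin A)\geq c_{x-1}=\pi(x)/4\geq\pi(A)/8.
\]
Hence $\lambda\geq1/128$.

Next, $1/c_x=z2^{x+3}$ for $x\leq L-2$ and $c_{L-1}=c_{L-2}$, so $2^L\leq R\leq12\cdot2^L$. Define
\[
h(x)=x-\frac LR\sum_{0\leq y<x}\frac1{c_y},\qquad\widetilde Z_i=Z_i-h(X_{i+1})+h(X_i).
\]
Since $1/c_y$ is non-decreasing, we have $0\leq h(x)\leq x$, and so $\E h(X_i)^2\leq\sum_xx^22^{-x}\leq6$.
For every $x$, including $x=L-1$, the variable $\widetilde Z_i$ equals $L/(Rc_x)$ on a step from $x$ to $x+1$ and $-L/(Rc_x)$ on the reverse step.
The $\widetilde Z_i$ are therefore martingale differences with variance $2L^2/R$, and
\[
\big|\sigma-L\sqrt{2n/R}\,\big|\leq2\sqrt6<5.
\]
As $L\sqrt{2n/R}\geq L/\sqrt6>10$, this gives the order of $\sigma$, and it also gives $\sigma\geq L/5$.

Because the eigenvalues are non-negative, $K^n(0,0)\geq\pi(0)$. The event $X_1=X_{n+1}=0$ thus has probability at least $1/4$, and on this event $S$ is a multiple of $L$.
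Chebyshev's inequality gives $\P(|S|\geq3\sigma)\leq1/9$, and the interval $(-3\sigma,3\sigma)$ contains at most $6\sigma/L+1\leq11\sigma/L$ multiples of $L$.
So $S$ has an atom of mass at least $5L/(396\sigma)$, and $\Delta$ is at least half of that mass.
\end{proof}

In this example $\tau\leq257$ and $b^2\leq n$, so the logarithm in \eqref{eq:log} is at most $ML$.
The two sides of \eqref{eq:log} therefore have the same order $L/\sigma$ over the whole range $L\geq25$, $n\geq2^L$.
The choice $L=\lfloor\log_2n\rfloor$ gives $\sigma_n\asymp\log n$ and $\liminf\Delta_n>0$, which completes the proof of Theorem \ref{th:log}.

\section{An Application to Inventory Management: General Demands}\label{se:inv}

We return to the inventory model of \citet[Section 8]{AS}. The demands $W_1,W_2,\ldots$ are independent copies of a random variable $W\geq0$, and unmet demand is backlogged.
An order costs $c$ per unit, and ending a period with inventory $x$ costs $L(x)=c_hx^++c_px^-$, where $c_h>0$ and $0\leq c<c_p$. The value functions are $v_0=0$ and
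\[
v_k(x)=-cx+\min_{y\geq x}J_k(y),\qquad J_k(y)=cy+\E L(y-W)+\E v_{k-1}(y-W).
\]
Let $s_k$ be the least minimizer of $J_k$, and let $s_\infty$ be the least $y$ with $\P(W\leq y)\geq c_p/(c_h+c_p)$.
Starting from a fixed $X_1\leq s_\infty$, the optimal base-stock policy and its realized cost are given by
\[
y_i=\max\{X_i,s_{n-i+1}\},\quad X_{i+1}=y_i-W_i,\quad\mathcal C_n=\sum_{i=1}^n\{c(y_i-X_i)+L(X_{i+1})\}.
\]
Arlotto and Steele prove that $\mathcal C_n$ is asymptotically normal when $W$ has a density with bounded support that satisfies a unimodality condition.
Corollary \ref{cor:lyap} lets us drop these requirements and add a rate.

\begin{theorem}[Normal Approximation of the Optimal Cost]\label{th:inv}
Suppose that $\E W^2<\infty$ and that the law of $W$ restricted to $[s_\infty,\infty)$ is not concentrated at one point.
There is a constant $A$, independent of $n$, such that the distance $\Delta_n$ for the standardized cost satisfies
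\[
\Delta_n\leq A\,\E\big[(1+W)^2\min\{1,(1+W)/\sqrt n\}\big].
\]
In particular $\Delta_n\to0$, and $\Delta_n=O(n^{-1/2})$ if $\E W^3<\infty$.
\end{theorem}

Since $\P(W\geq s_\infty)>0$, the non-degeneracy assumption holds for every law without atoms. It also holds for every unbounded law, such as the Poisson.

\begin{proof}
We first recall why $0\leq s_k\leq s_\infty$. Assume that $v_{k-1}$ is convex, Lipschitz, and non-increasing on $(-\infty,0]$, and that $v_{k-1}(x)+cx$ is non-decreasing; all of this holds for $v_0$.
Then $J_k$ is convex, and its slope on $(-\infty,0)$ is at most $c-c_p<0$. The right derivative of $\E L(y-W)$ is $(c_h+c_p)\P(W\leq y)-c_p$, so $J_k$ is non-decreasing on $[s_\infty,\infty)$.
Hence $s_k\in[0,s_\infty]$, and $v_k(x)=-cx+J_k(\max\{x,s_k\})$ inherits the assumed properties. It follows that the state space can be taken to be $(-\infty,s_\infty]$ and that $0\leq y_i\leq s_\infty$.

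\emph{Memory length.} Iteration of $y_{i+1}=\max\{y_i-W_i,s_{n-i}\}$ gives, for $r\geq1$,
\[
y_{i+r}=\max\{y_i-W_i-\cdots-W_{i+r-1},\,\Gamma\},
\]
where $\Gamma\geq0$ is determined by the base-stock levels and the demands $W_{i+1},\ldots,W_{i+r-1}$.
If $W_i+\cdots+W_{i+r-1}\geq s_\infty$, then $X_{i+r+1}=\Gamma-W_{i+r}$ whatever the value of $X_i$. Thus
\[
\delta(K_{i,i+r+1})\leq\P(W_1+\cdots+W_r<s_\infty).
\]
Since $\P(W>0)>0$, this is at most $1/16$ for some $r$ that does not depend on $n$. Then $\tau_n\leq\tau_n^*\leq r+2$.

\emph{Variance.} The $i$th difference of the martingale $\E[\mathcal C_n\mid W_1,\ldots,W_i]$ is $g(y_i-W_i)$ minus its conditional mean, where $g=L+v_{n-i}$.
For $x,x'\leq0$ we have $|g(x)-g(x')|\geq c_p|x-x'|$. Following Arlotto and Steele, we express the conditional variance with an independent copy $W'$ of the demand. This gives
\[
\Var\mathcal C_n\geq\tfrac12nc_p^2\,\E\big[(W-W')^2\1(W\geq s_\infty,\,W'\geq s_\infty)\big],
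\]
and the expectation is positive by assumption.

Finally, with $W_0=0$, the centered cost of period $i$ is bounded in absolute value by a constant multiple of $1+W_{i-1}+W_i$.
Corollary \ref{cor:lyap} and \eqref{eq:psi} then give $\Delta_n\leq An\,\E\psi((1+W)/\sqrt n)$, which is the stated bound. It tends to zero by dominated convergence.
\end{proof}

\section{A Closing Remark}

Once time is cut into blocks over which correlations are halved, the block martingale differences obey the Berry--Esseen inequality and the Lindeberg--Feller theorem
in the same form as independent variables. The distinctions between $\alpha$ and $\lambda$, and between $m=0$ and $m\geq1$, arise only when one estimates those differences
from the one-period rewards. In a dynamic program they can instead be written in terms of the value functions, so any structural information about those functions can be used directly in \eqref{eq:main}.

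\end{document}
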